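\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,thmtools,thm-restate}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}

\title{\bf Induced Minors, Baker-Treewidth, and Asymptotic Dimension: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickingbotham (2025) proved two theorems about graphs of bounded maximum degree. Those excluding a fixed induced minor have bounded Baker-treewidth, and hereditary classes of them excluding a fixed fat minor have asymptotic dimension at most $2$. We give a simpler proof of both.

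The proof is a count. Inside a bounded number of consecutive breadth-first layers, two families, each of pairwise anti-complete connected subgraphs, have only linearly many touching pairs. The rows and columns of a grid have quadratically many, so Korhonen's induced grid theorem bounds the treewidth of these layers. A short alternative ending uses no grid theorem at all, and gives a bound that is polynomial in the number of layers.
\end{abstract}

\section{Introduction}

Deleting vertices and contracting edges of a graph $G$ produces an \emph{induced minor} of $G$. When edges may also be deleted, the result is a \emph{minor}.\footnote{Graphs are simple, and they are finite except where asymptotic dimension is concerned. Section~\ref{sec:prelim} contains the remaining definitions.} For graphs of bounded degree, Korhonen described the effect of forbidding a planar induced minor.

\begin{thm}[\cite{Korhonen}]\label{thm:grid}
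For all $n,\Delta\in\NN$, the graphs with maximum degree at most $\Delta$ and no $(n\times n)$-grid as an induced minor have bounded treewidth.
\end{thm}

Hickingbotham~\cite{Hick} found a statement that survives when the forbidden graph is arbitrary, and used it to bound asymptotic dimension. This paper gives a simpler proof of his two main theorems.

\subsection{Baker's Technique}

Baker's approximation schemes for planar graphs~\cite{Baker} rest on layerings in which a few consecutive layers always have small treewidth. In the terminology of \cite{Hick}, a class has \emph{bounded Baker-treewidth} if, for some $f\colon\NN\to\NN$, each of its graphs has a layering in which any $\ell$ consecutive layers induce a graph of treewidth at most $f(\ell)$, for every $\ell\in\NN$.

\begin{restatable}[\cite{Hick}]{thm}{MainBaker}\label{thm:baker}
Let $H$ be a graph and let $\Delta\in\NN$. The graphs with maximum degree at most $\Delta$ that do not contain $H$ as an induced minor form a class of bounded Baker-treewidth.
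\end{restatable}

The only previous proof we know is the original one. It uses Theorem~\ref{thm:grid} to find a grid in consecutive \textsc{bfs}-layers, and joins pairs of grid vertices through the earlier layers. The joining paths come from an induced $\mathcal A$-path theorem, which is derived from an induced Menger theorem. The grid is then rebuilt around these paths to form a subdivided `jump grid'. Finally, a lemma from graph minor theory finds a large complete minor in the jump grid.

We keep the first step, and the idea of reaching the earlier layers along short vertical paths. The rest is replaced by three counting lemmas that use only the theorems of Tur\'an and Mader. No grid is rebuilt and no paths are routed in a grid. The proof is complete at the end of Section~\ref{sec:finish}.

The counting lemmas do not mention grids, and the optional Section~\ref{sec:nogrid} uses this to avoid Theorem~\ref{thm:grid} too. It gives $f(\ell)=O_{H,\Delta}(\ell^{13})$, whereas the function in \cite{Hick} is at least exponential in $\ell$.

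\subsection{Asymptotic Dimension}

The following notion is due to Gromov~\cite{Gromov}. A class $\GG$ of finite or infinite graphs has \emph{asymptotic dimension} at most $n$ if, for every $\delta\geq0$, there is a number $g(\delta)$ with the following property. The vertex set of each $G\in\GG$ has a partition whose parts can be coloured with $n+1$ colours so that vertices in the same part are at distance at most $g(\delta)$ in $G$, and distinct parts of the same colour are at distance more than $\delta$.

Bonamy et al.~\cite{Bonamy} proved that excluding a minor forces asymptotic dimension at most $2$, and asked about fat minors. A graph $H$ is an \emph{$r$-fat minor} of $G$ if $G$ has connected subgraphs $B_v$ for $v\in V(H)$ and $P_e$ for $e\in E(H)$ such that $B_v$ meets $P_e$ when $v$ is an end of $e$, and any other two of these subgraphs are at distance at least $r$.

\begin{restatable}[\cite{Hick}]{thm}{MainDim}\label{thm:dim}
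Let $H$ be a finite graph and let $\Delta,r\in\NN$. Let $\GG$ be a hereditary class of finite or infinite graphs, each with maximum degree at most $\Delta$ and without $H$ as an $r$-fat minor. Then the asymptotic dimension of $\GG$ is at most $2$. If $H$ is planar, it is at most $1$.
\end{restatable}

In \cite{Hick}, this is deduced from Theorem~\ref{thm:baker} using three theorems of \cite{Bonamy}. We use instead the classical fact that graphs of bounded degree and treewidth can be $2$-coloured with small monochromatic components.

There has since been progress without the assumptions on $\GG$. Hickingbotham, Illingworth, Micek and Walczak~\cite{HIMW} bounded the dimension when $H$ is planar. Walczak~\cite{Walczak} presents a bound depending on $H$ for every $H$, and announces the bound $2$ for a later paper. Those results are more general, but their statements do not bound the treewidth of layers. We do not use them.

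\section{Preliminaries}\label{sec:prelim}

Standard terms, including treewidth $\tw(G)$, are as in \cite{Diestel}.

\subsection{Notation}

Let $\NN=\{1,2,\dots\}$. A class is \emph{hereditary} if it contains all induced subgraphs of its members. We often identify a subgraph with its vertex set, and connected subgraphs are non-empty. We write $N[X]$ for the set $X$ together with its neighbours.

Two subgraphs of $G$ \emph{touch} if they share a vertex or are joined by an edge of $G$. Otherwise they are \emph{anti-complete}. An \emph{induced packing} is a set of pairwise anti-complete connected subgraphs. If $G$ has maximum degree at most $\Delta\in\NN$, then each vertex touches at most $\Delta$ members of an induced packing. (A vertex lying in one member touches no other.)

We use Tur\'an's theorem in the following form: a graph with $M\geq1$ vertices and $E$ edges has an independent set of size at least $M^2/(2E+M)$.

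\subsection{Minors and Induced Minors}

The next theorem has a short inductive proof, which gives $\mu=2^{|V(H)|}$; see \cite[Chapter~7]{Diestel}.

\begin{thm}[Mader~\cite{Mader}]\label{thm:mader}
For every graph $H$ there exists $\mu\in\NN$ such that every graph $F$ with no $H$ minor has at most $\mu|V(F)|$ edges.
\end{thm}

Let $F^{(1)}$ be obtained from $F$ by subdividing each edge once. Every minor of $F$ is an induced minor of $F^{(1)}$, since deleting a subdivision vertex has the effect of deleting an edge.

\begin{obs}\label{obs:model}
Let $F$ be a graph whose vertex set is an induced packing $\PP$ in $G$. Let $(C_e\colon e\in E(F))$ be pairwise anti-complete paths in $G$ such that the members of $\PP$ touched by $C_e$ are exactly the two ends of $e$. Then every minor of $F$ is an induced minor of $G$.
\end{obs}

\begin{proof}
For each edge $e=PP'$, replace $C_e$ by the interior of a shortest $(P,P')$-path in $G[P\cup C_e\cup P']$. This interior is non-empty and lies in $C_e$. Contracting these interiors and the members of $\PP$, and deleting all other vertices, gives $F^{(1)}$.
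\end{proof}

\subsection{Layering}

A \emph{layering} of $G$ is a partition $(L_0,L_1,\dots)$ of $V(G)$, with empty parts allowed, such that each edge lies within one layer or between two consecutive layers. If $G$ is connected, its \emph{\textsc{bfs}-layering} from a root $\rho$ has as $L_i$ the vertices at distance $i$ from $\rho$. For each $i\geq1$ and $v\in L_i$, we fix a neighbour of $v$ in $L_{i-1}$ and call it the \emph{parent} of $v$.

\section{Induced Minors and Baker-Treewidth}

\MainBaker*

Here is the idea. Suppose that a few consecutive layers contain $n$ anti-complete rows crossing $n$ anti-complete columns, and mark one vertex at each crossing. Fix a large constant $s$. Using the earlier layers, we find $\Omega(n^2)$ pairwise anti-complete trees, each containing $s^2$ marks. Each tree meets $s$ rows or $s$ columns. But a tree that meets many rows can serve as a subdivided edge between two of them, so Mader's theorem allows only $O(n)$ such trees. The same holds for columns. Hence $n$ is bounded.

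Components can be layered separately, so it suffices to treat connected graphs. Throughout this section, $G$ is a connected graph with maximum degree at most $\Delta$ and no induced minor $H$. Let $(L_0,L_1,\dots)$ be its \textsc{bfs}-layering from a root $\rho$, and let
\[S:=L_a\cup\dots\cup L_{a+\ell-1}.\]
We must bound $\tw(G[S])$ in terms of $H$, $\Delta$ and $\ell$. With $\mu$ from Theorem~\ref{thm:mader}, put
\[k:=\Delta(2\ell+3),\qquad d:=3\mu k,\qquad s:=2d+2,\qquad b:=8dk\Delta^3s^4.\]

\subsection{Thin Trees}

Call a tree in $G$ \emph{thin} if each of its paths has at most $2\ell+3$ vertices in $N[S]$. Such a path touches at most $k$ members of any induced packing in $G[S]$.

\begin{lem}\label{lem:many}
Let $w\in\NN$, and let $X\subseteq S$ with $|X|\geq w$. Then $G$ has an induced packing of at least $|X|/(8k\Delta^2w^2)$ thin trees, each containing at least $w$ vertices of $X$.
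\end{lem}

\begin{proof}
We first build one thin tree $T$ that contains $X$ and is nearly induced. Let $D:=L_0\cup\dots\cup L_{\max\{a-2,0\}}$. This set is connected, and $D\cap N[S]\subseteq\{\rho\}$. From each $x\in X$, follow parents until first reaching $D$, say at $y_x$. This visits at most $\ell+1$ vertices outside $D$.

Start with the tree $\{\rho\}$. For each $x\in X$ in turn, add a shortest path in $G[D]$ from $y_x$ to the current tree. The path is induced, and only its last new vertex has neighbours in the current tree. So each step creates at most $\Delta$ \emph{chords}, that is, non-tree edges of $G$ joining vertices of the tree. Finally, add the visited vertices outside $D$, each joined to its parent, and call the resulting tree $T$. It has at most $\Delta|X|+\Delta(\ell+1)|X|$ chords. Root $T$ at $\rho$. Every path of $T$ is the union of two paths directed towards the root, each with at most $\ell+1$ vertices outside $D$. Thus $T$ is thin, and so are its subtrees.

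Now cut $T$ into pieces. While at least $w$ vertices of $X$ remain, choose a deepest vertex whose remaining subtree contains at least $w$ of them, and remove that subtree as a piece. Each piece contains between $w$ and $1+\Delta(w-1)\leq\Delta w$ vertices of $X$. At least one piece is removed, and fewer than $w$ vertices of $X$ are left over. So the number $M$ of pieces satisfies $|X|/(2\Delta w)\leq M\leq|X|$.

Two pieces touch only through a chord or through one of at most $M$ edges of $T$. Hence the number $E$ of touching pairs of pieces satisfies
\[2E+M\leq\bigl(2\Delta(\ell+2)+3\bigr)|X|\leq2k|X|.\]
By Tur\'an's theorem, at least $M^2/(2k|X|)\geq|X|/(8k\Delta^2w^2)$ pieces are pairwise anti-complete.
\end{proof}

\subsection{Induced Packings}

The next proof combines two standard devices: the random sampling of Clarkson and Shor~\cite{CS}, and the greedy replacement of a set by an edge between two of its neighbours (see, for example, \cite{OOW}).

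\begin{lem}\label{lem:few}
Let $\PP$ be an induced packing in $G[S]$. Let $\TT$ be an induced packing of thin trees in $G$, each touching at least $s$ members of $\PP$. Then $|\TT|\leq d|\PP|$.
\end{lem}

\begin{proof}
Choose an edge-maximal simple graph $F$ on $\PP$ whose edges $e$ can be assigned distinct trees $T_e\in\TT$ so that $T_e$ touches both ends of $e$. Let $C_e$ be a path in $T_e$ touching both ends of $e$. It touches at most $k$ members of $\PP$.

We claim that $|E(F')|\leq d|V(F')|$ for every subgraph $F'$ of $F$. Keep each vertex of $F'$ independently with probability $1/k$. Keep an edge $e$ of $F'$ if both its ends are kept and $C_e$ touches no other kept vertex. This has probability at least $k^{-2}(1-1/k)^{k-2}\geq1/(3k^2)$. By Observation~\ref{obs:model}, the kept graph never has $H$ as a minor. Applying Theorem~\ref{thm:mader} and taking expectations gives
\[|E(F')|/(3k^2)\leq\mu|V(F')|/k,\]
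which is the claim.

In particular, $F$ contains no $K_s$, since $\binom s2>ds$. If some tree of $\TT$ were unassigned, then by maximality the members of $\PP$ that it touches would form a clique in $F$. So every tree is assigned, and $|\TT|=|E(F)|\leq d|\PP|$.
\end{proof}

\begin{lem}\label{lem:touch}
If $\PP$ and $\QQ$ are induced packings in $G[S]$, then at most $b(|\PP|+|\QQ|)$ pairs $(P,Q)\in\PP\times\QQ$ touch.
\end{lem}

\begin{proof}
Let each touching pair $(P,Q)$ mark one vertex of $P\cap N[Q]$, and let $X$ be the set of marked vertices. A vertex is marked at most $\Delta$ times, so there are at most $\Delta|X|$ touching pairs. We may assume that $|X|\geq s^2$, since $b\geq\Delta s^2$.

Apply Lemma~\ref{lem:many} with $w=s^2$. Each resulting tree touches both members of at least $s^2$ different pairs. It therefore touches at least $s$ members of $\PP$ or at least $s$ members of $\QQ$. By Lemma~\ref{lem:few}, applied to $\PP$ and to $\QQ$,
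\[|X|/(8k\Delta^2s^4)\leq d|\PP|+d|\QQ|.\]
That is, $\Delta|X|\leq b(|\PP|+|\QQ|)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:baker}}\label{sec:finish}

Let $n:=2b+1$, and suppose that $G[S]$ has the $(2n\times2n)$-grid as an induced minor. For each row or column, take the vertices of $G[S]$ that are contracted onto it. The $n$ odd rows then form an induced packing, as do the $n$ odd columns, and every row meets every column. Lemma~\ref{lem:touch} gives $n^2\leq2bn$, which is false. So Theorem~\ref{thm:grid} bounds $\tw(G[S])$ in terms of $b$ and $\Delta$. \qed

\subsection{Avoiding Grids}\label{sec:nogrid}

This subsection is not needed for the theorems. It replaces the appeal to Theorem~\ref{thm:grid}, which depends on the Grid Minor Theorem, by an adaptation of the argument of Reed and Wood~\cite{RW} for grid-like minors.

A vertex set $X$ is \emph{well-linked} if any two disjoint sets $A,B\subseteq X$ of equal size are joined by $|A|$ disjoint paths. Every graph $J$ has a well-linked set of size at least $\tw(J)$; a smallest hitting set of a bramble of maximum order is one~\cite{Reed}. We also need the induced Menger theorem of \cite{GKL,HNST}, whose short proof we recall following \cite{GKL}. Put $\gamma:=(\Delta+1)^{\Delta^2+1}$.

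\begin{lem}[\cite{GKL,HNST}]\label{lem:menger}
Let $J$ be a graph with maximum degree at most $\Delta$, let $A,B\subseteq V(J)$ be disjoint, and let $m\in\NN$. If $J$ has $\gamma m$ disjoint $(A,B)$-paths, then it has $m$ pairwise anti-complete $(A,B)$-paths.
\end{lem}

\begin{proof}
Partition $V(J)$ into $\Delta^2+1$ sets, each consisting of vertices with pairwise disjoint closed neighbourhoods. Process each set $I$ in turn as follows. In the current graph, contract $N[v]$ for each remaining $v\in I$, placing the new vertex in $A$ (or $B$) if $N[v]$ meets $A$ (or $B$). By Menger's theorem, this divides the maximum number of disjoint $(A,B)$-paths by at most $\Delta+1$. Take a largest family of such paths, undo the contractions, choose a shortest $(A,B)$-path within the preimage of each path, and delete all other vertices.

The neighbours of a surviving $v\in I$ now lie on its own path. So $v$ has degree at most $2$, and at most $1$ if $v\in A\cup B$. Later deletions preserve this. At the end, at least $m$ disjoint $(A,B)$-paths remain, and each is a component of the remaining induced subgraph.
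\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:baker}]
Let $t:=|V(H)|$, $m:=t^4(2b+k)$ and $w:=\gamma m$. We show that
\[\tw(G[S])<8tk\Delta^2w^2=O_{H,\Delta}(\ell^{13}).\]
Otherwise, apply Lemma~\ref{lem:many} to a largest well-linked set $X$ of $G[S]$. This gives pairwise anti-complete thin trees $T_1,\dots,T_t$, each containing at least $w$ vertices of $X$. For each unordered pair $ij$, Lemma~\ref{lem:menger} gives an induced packing $\QQ_{ij}$ of $m$ paths in $G[S]$ between $T_i$ and $T_j$. Choose the paths $Q_{ij}\in\QQ_{ij}$ uniformly and independently at random. Fix in advance a vertex $z_i\in T_i$. Let $B_i$ consist of $z_i$ and, for each $j\neq i$, the path in $T_i$ from $z_i$ to the end of $Q_{ij}$ in $T_i$.

By Lemma~\ref{lem:touch}, the paths chosen for two different pairs touch with probability at most $2bm/m^2=2b/m$. Now let $i,j,h$ be distinct. The tree $B_i$ is independent of $Q_{jh}$, and it touches at most $tk$ members of $\QQ_{jh}$ because $T_i$ is thin. So $B_i$ touches $Q_{jh}$ with probability at most $tk/m$. These probabilities sum to less than $t^4\cdot2b/m+t^3\cdot tk/m=1$, so for some choice none of these events occurs. Observation~\ref{obs:model}, applied to the complete graph on $\{B_1,\dots,B_t\}$ and the paths $Q_{ij}$, then shows that $H$ is an induced minor of $G$, a contradiction.
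\end{proof}

\section{Fat Minors and Asymptotic Dimension}

\MainDim*

\subsection{From Fat Minors to Induced Minors}

This reduction is from \cite{Hick}. Let $H'$ be obtained from $H$ by replacing each edge with a path of length $3r$.

\begin{lem}\label{lem:fat}
If $H'$ is an induced minor of $G$, then $H$ is an $r$-fat minor of an induced subgraph of $G$.
\end{lem}

\begin{proof}
In $H'$, the balls of radius $r$ around the vertices of $H$ and the middle thirds of the new paths exhibit $H$ as an $r$-fat minor. Some induced subgraph $G'$ of $G$ contracts onto $H'$. The contraction map does not increase distances, and preimages of connected sets are connected. So the preimages of these balls and paths exhibit $H$ as an $r$-fat minor of $G'$.
\end{proof}

\subsection{Baker-Treewidth and Clustered Colouring}

A colouring has \emph{clustering} $c$ if every monochromatic component has at most $c$ vertices.

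\begin{thm}[\cite{ADOV}]\label{thm:two}
For all $\Delta,\tau\in\NN$ there exists $c$ such that every graph with maximum degree at most $\Delta$ and treewidth at most $\tau$ has a $2$-colouring with clustering $c$.
\end{thm}

The \emph{power} $G^q$ joins distinct vertices at distance at most $q$ in $G$. If $G$ has maximum degree at most $\Delta$, then
\begin{equation}\label{eq:power}
\Delta(G^q)\leq(\Delta+1)^q\qquad\text{and}\qquad\tw(G^q)<(\Delta+1)^q(\tw(G)+1).
\end{equation}
For the second inequality, enlarge each bag of a tree-decomposition to include all vertices within distance $q$ of it.

The next lemma is known in similar forms~\cite{DEMWW,LW}. We include a proof along the lines of Liu and Wood~\cite{LW}.

\begin{lem}\label{lem:three}
Suppose that $G$ has maximum degree at most $\Delta$, and has a layering $(L_0,L_1,\dots)$ in which any three consecutive layers induce a graph of treewidth at most $\tau$. Then $G$ has a $3$-colouring with clustering bounded in terms of $\Delta$ and $\tau$.
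\end{lem}

\begin{proof}
On $L_i$ we use the two colours of $\mathbb Z_3$ other than $i\bmod3$. For even $i$, colour $G[L_i]$ with clustering $c$ by Theorem~\ref{thm:two}. For odd $i$, let $J_i$ be the subgraph of $G[L_{i-1}\cup L_i\cup L_{i+1}]^{c+1}$ induced by $L_i$. By \eqref{eq:power} and Theorem~\ref{thm:two}, we can colour $J_i$ with clustering $c'$, where $c'$ depends only on $\Delta$ and $\tau$.

A monochromatic component $K$ of $G$ misses every third layer. So it lies in one odd layer $L_i$ and one neighbouring even layer. Each component of $K-L_i$ has at most $c$ vertices. Thus either $K$ misses $L_i$ and $|K|\leq c$, or $K\cap L_i$ is connected in $J_i$ and $|K|\leq c'(1+\Delta c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}

Let $n:=1$ if $H$ is planar, and $n:=2$ otherwise. Given $\delta\geq0$, fix an integer $q>\delta$. It suffices to find $c$ such that $G^q$ has an $(n+1)$-colouring with clustering $c$ for every $G\in\GG$. Indeed, the monochromatic components of $G^q$ then form the required partition, with $g(\delta)=qc$.

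If $G$ is infinite, every finite subgraph of $G^q$ lies in $G[Y]^q$ for some finite set $Y$, and $G[Y]\in\GG$. By compactness, it is therefore enough to consider finite $G\in\GG$. By Lemma~\ref{lem:fat}, such a graph does not have $H'$ as an induced minor.

Suppose that $H$ is planar. Then $H'$ is a minor of some grid $F$. So it is an induced minor of $F^{(1)}$, which is an induced subgraph of a larger grid. By Theorem~\ref{thm:grid}, $G$ has bounded treewidth. Now \eqref{eq:power} and Theorem~\ref{thm:two} give the required $2$-colouring of $G^q$.

For general $H$, take the layering of $G$ from Theorem~\ref{thm:baker}, applied to $H'$. Merging its layers in consecutive blocks of $q$ gives a layering of $G^q$. Any three consecutive new layers induce a subgraph of $G[S]^q$, where $S$ is a union of at most $5q$ consecutive old layers. By \eqref{eq:power}, this subgraph has bounded treewidth. Lemma~\ref{lem:three} gives the required $3$-colouring of $G^q$. \qed

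\section{Conclusion and Open Problems}

With the ending in Section~\ref{sec:nogrid}, neither Theorem~\ref{thm:baker} nor the bound $2$ in Theorem~\ref{thm:dim} depends on a grid theorem. (Lemma~\ref{lem:three} and the last paragraph above apply to every $H$.) The same is then true of the theorem of Liu and Oum~\cite{LO}, that graphs of bounded degree excluding a minor are $3$-colourable with bounded clustering, and of its extension to induced minors in \cite{Hick}. Both follow from Theorem~\ref{thm:baker} and Lemma~\ref{lem:three}.

We have not optimised the exponent $13$. The product structure conjecture in \cite{Hick} would imply a positive answer to the following question.

\begin{ques}
For fixed $H$ and $\Delta$, does Theorem~\ref{thm:baker} hold with $f(\ell)=O(\ell)$?
\end{ques}

In Section~\ref{sec:nogrid}, the only factor that is not polynomial in $\Delta$ comes from Lemma~\ref{lem:menger}.

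\begin{ques}
For fixed $H$, does Theorem~\ref{thm:baker} hold with $f$ polynomial in both $\ell$ and $\Delta$?
\end{ques}

\end{document}
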